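# Sivaraman's conjecture on cops and robbers is true and asymptotically sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $t\ge5$, every connected graph with no induced $t$-vertex path has cop number at most $t-3$. This was conjectured by Sivaraman in 2019 and was known only for $t=5$. We also construct such graphs with cop number $(1-o(1))t$, whereas the best previous examples had cop number about $t/2$. More generally, for every linear forest $H$ on $t$ vertices, the maximum cop number of a connected $H$-free graph is $(1-o(1))t$.

## 1. Introduction

All graphs are finite and simple. In the game of cops and robbers on a connected graph $G$, the cops choose starting vertices and then the robber chooses one. The two sides move alternately, cops first, with full information. In a move, each piece of the moving side stays put or goes to an adjacent vertex. The *cop number* $c(G)$ is the least number of cops that can force one of them onto the robber's vertex [1].

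A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. Let $f(H)$ be the supremum of $c(G)$ over connected $H$-free graphs, and let $P_t$ be the path on $t$ vertices.

### Previous results

Joret, Kamiński and Theis [10] proved that $f(H)$ is finite exactly when $H$ is a linear forest (a disjoint union of paths), and that $f(P_t)\le t-2$ for $t\ge3$. Sivaraman [12] gave a short proof of this bound and conjectured that $f(P_t)\le t-3$ for all $t\ge5$.

Turcotte [15] proved $f(2K_2)=2$. Chudnovsky, Norin, Seymour and Turcotte [2] then proved $f(P_5)=2$, the first case of the conjecture. For $t\ge6$, improvements on $t-2$ were known only when further induced subgraphs are forbidden [3, 4, 8, 11], and every such case is recorded as open in [3, 8].

The best general lower bound was $f(P_t)\ge\lfloor (t-1)/2\rfloor$, which follows from a construction of Clow and Zaguia [5]; see [3, 4]. So the growth rate of $f(P_t)$ was known only up to a factor of two.

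### New results

We prove the conjecture in full and close this factor of two.

**Theorem 1.** *For every $t\ge5$, every connected $P_t$-free graph has cop number at most $t-3$.*

**Theorem 2.** *For every sufficiently large $t$, there is a graph $G$ of diameter two in which every $t$ vertices span more than $t$ edges, and*
$$c(G)\ \ge\ t-\frac{3t\ln\ln t}{\ln t}.$$

Theorem 2 determines $f(H)$ asymptotically whenever it is finite.

**Corollary 3.** *Uniformly over linear forests $H$ on $t$ vertices, $f(H)=(1-o(1))t$. In particular, for large $t$,*
$$t-\frac{3t\ln\ln t}{\ln t}\ \le\ f(P_t)\ \le\ t-3 .$$

There are three further consequences.

- The Petersen graph is $P_6$-free and has cop number three (see [4]), so $f(P_6)=3$.
- We have $f(mK_2)=(2-o(1))m$, which asymptotically answers a question of Sivaraman and Testa [14].
- Sivaraman [13] proved that connected graphs with no induced cycle of length at least $t\ge4$ have cop number at most $t-3$. The graphs in Theorem 2 have no such cycle, so this bound is also asymptotically sharp.

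We do not determine whether $f(P_t)$ equals $t-3$ for $t\ge7$.

### Outline

Write $t=k+3$. The case $k=2$ of Theorem 1 is the theorem of [2]. Our proof for $k\ge3$ is self-contained.

The main idea is Lemma 3.1. Suppose $k-1$ cops follow the robber in single file, and there is a connected set $D$, with no edges to these cops or to the robber, that no single vertex dominates. Then the absence of $P_{k+3}$ keeps the robber away from $D$ forever, although no cop guards $D$. The remaining cop is therefore free, and can be used to enlarge $D$ repeatedly. This is impossible in a finite graph.

The rest of the proof shows that this situation can be reached. We do so for $k\ge4$ in Section 4 and for $k=3$ in Section 5. Section 6, which is independent of the others, proves Theorem 2 and Corollary 3.

## 2. Notation and safe positions

We write $u\sim v$ if $u$ and $v$ are adjacent, and we identify a vertex set with the subgraph it induces. The closed neighbourhood of a set $S$ is $N[S]$, and
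$$M(S)=V(G)\setminus N[S].$$
We write $M(X,u)$ for $M(X\cup\{u\})$, and so on. A vertex is *complete* to $S$ if it is adjacent to every vertex of $S$. A vertex or set is *anticomplete* to $S$ if it lies in $M(S)$.

**A path always means an induced path.** We write paths as sequences of vertices and concatenate them. An *extension* of a path $P$ is a vertex $v$ such that $Pv$ or $vP$ is a path.

Let $D\subseteq V(G)$.

- $D$ is *undominated* if no vertex $v$ of $G$ satisfies $D\subseteq N[v]$. Every superset of an undominated set is undominated.
- $D$ is *anticonnected* if it cannot be split into two nonempty parts with all edges between them present.
- A nonempty set $A\subseteq D$ is a *module* of $D$ if every vertex of $D\setminus A$ is complete or anticomplete to $A$. It is *proper* if $A\ne D$.

**Standing assumption for Sections 2–5.** We have $k\ge3$, and $G$ is a connected $P_{k+3}$-free graph with $c(G)>k$. We will derive a contradiction. A path on $k+3$ vertices is called *forbidden*.

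A *position* $(S;r)$ consists of a list $S$ of the locations of $k$ cops and the location $r$ of the robber, with the cops to move. It is *safe* if the cops cannot force a capture from it. We use the following two facts.

1. For every $S$, some position $(S;r)$ is safe.
2. If $(S;r)$ is safe, then $r\in M(S)$. If the cops then move to $S'$, there is $r'\in N[r]\cap M(S')$ such that $(S';r')$ is safe.

We call such a vertex $r'$ the robber's *reply*. The proof is an argument about which safe positions exist, so we may return to a safe position found earlier and try a different move from it.

Let $T$ be a set of at most $k$ vertices. A component $B$ of $M(T)$ is a *haven for $T$* if some safe position has a cop on every vertex of $T$ and the robber in $B$.

**Lemma 2.1.** *Let $B$ be a haven for $T$, where $|T|<k$. For every vertex $v$, the set $B$ contains a haven for $T\cup\{v\}$. In particular, $B$ is undominated.*

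*Proof.* Keep one cop on each vertex of $T$ and walk another cop to $v$. All replies lie in $B$, and the robber ends in $B\setminus N[v]$. ∎

**Lemma 2.2.**

*(a) If $P$ is a $k$-vertex path and $K\subseteq M(P)$ is connected, then every extension of $P$ is complete or anticomplete to $K$.*

*(b) If $z$ is an extension of a $(k-1)$-vertex path $X$, then every component of $M(X,z)$ is a module of $M(X)$.*

*Proof.* (a) Say $Pv$ is a path. If $v$ has both a neighbour and a non-neighbour in $K$, then $K$ has an edge $ab$ with $v\sim a$ and $v\not\sim b$. Then $Pvab$ is forbidden.

(b) Say $Xz$ is a path, and let $K$ be a component of $M(X,z)$. A vertex of $M(X)\setminus K$ with a neighbour in $K$ must be adjacent to $z$. It is therefore an extension of $Xz$, and (a) applies. ∎

## 3. Tools

### A spare cop

Call a $k$-vertex path $y_1\dots y_k$ *live* if there is a safe position with the robber at $y_k$ from which $k-1$ of the cops can move, in one step, to $y_1,\dots,y_{k-1}$.

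**Lemma 3.1.** *No live path is anticomplete to a connected undominated set.*

*Proof.* Suppose otherwise, and choose such a path $y_1\dots y_k$ and set $D$ with $|D|$ maximum. Since $G$ is connected, some vertex $v\notin D$ has a neighbour in $D$.

Move $k-1$ cops to $y_1,\dots,y_{k-1}$, and let $y_{k+1}$ be the reply. The robber cannot stay at $y_k$, so $y_1\dots y_{k+1}$ is a path. By Lemma 2.2(a), $y_{k+1}$ is complete or anticomplete to $D$. Since $D$ is undominated, it is anticomplete.

Now advance these $k-1$ cops to $y_2,\dots,y_k$, and repeat indefinitely. Meanwhile, walk the remaining cop to $v$ and keep it there. The replies form a sequence in which every $y_i\dots y_{i+k-1}$ is a live path anticomplete to $D$.

For large $i$ this path is also anticomplete to $v$. But $D\cup\{v\}$ is connected and undominated, contradicting the choice of $D$. ∎

### Sliding along a path

**Lemma 3.2.** *Let $X=x_1\dots x_{k-1}$. Suppose that $Xz$ is a path and $(X,z;u)$ is safe. Let $x_1\dots x_m$, with $m\ge k$, be any path that begins with $X$ and is anticomplete to $u$. Let $K$ be the component of $M(x_1,\dots,x_k)$ containing $u$. Then*
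$$(x_{m-k+1},\dots,x_m;\,u')$$
*is safe for some $u'\in K$.*

Note that $x_k$ need not equal $z$.

*Proof.* Let $W_i=x_i\dots x_{i+k-1}$, and let $K_i$ be the component of $M(W_i)$ containing $u$. For $1\le i\le m-k$, Lemma 2.2(a) shows that $x_{i+k}$ is anticomplete to $K_i$ and that $x_i$ is anticomplete to $K_{i+1}$. Hence $K_i=K_{i+1}$. So $K$ is a component of every $M(W_i)$.

From $(X,z;u)$, move one cop from $x_{k-1}$ to $x_k$ and another from $z$ to $x_{k-1}$. The cops now occupy $W_1$. Advance them successively to $W_2,\dots,W_{m-k+1}$. Every reply lies in $K$. ∎

**Lemma 3.3.** *Suppose that $Xz$ is a $k$-vertex path and $(X,z;u)$ is safe. Then the component $B$ of $M(X)$ containing $u$ is undominated and anticonnected.*

*Proof.* Write $X=x_1\dots x_{k-1}$. The set $B$ is a haven for $X$, so it is undominated by Lemma 2.1.

Suppose that $B$ splits into nonempty parts $B_1,B_2$ with all edges between them present. Say $u\in B_1$, and choose $b\in B_2$. Let $L\subseteq B$ be a haven for $X\cup\{u\}$. Then $L\subseteq B_1\subseteq N[b]$.

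By Lemma 2.1, $L$ is not a haven for $\{x_1,\dots,x_{k-2},u\}$, so it is not a component of $M(x_1,\dots,x_{k-2},u)$. Hence some vertex
$$z'\in M(x_1,\dots,x_{k-2},u)\setminus L$$
has a neighbour $a\in L$. Since $L$ is a component of $M(X,u)$, we have $z'\sim x_{k-1}$. Thus $Xz'a$ is a path anticomplete to $u$. Also $z'\sim b$, as otherwise $Xz'abu$ is forbidden.

By Lemma 3.2, the position $(x_2,\dots,x_{k-1},z',a;\,u')$ is safe for some $u'\in B$. Since $u'\notin N[a]$, we have $u'\in B_1$, and so $u'\sim b$.

Move the cop on $z'$ to $b$, and let $v$ be the reply. As $B\subseteq N[a]\cup N[b]$, we have $v\notin B$. Hence $v\sim u'$ and $v\notin M(X)$, which forces $v\sim x_1$. Now $abu'vX$ is forbidden. ∎

### An edge that guards a set

The next lemma uses a standard fact from Gallai's modular decomposition [6], which we prove for completeness. Edges are chosen in a similar way in work on $P_6$-free graphs [7], and the $P_3$-connected subgraphs of [2] play a related role.

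**Lemma 3.4.** *Let $D$ be connected and anticonnected with $|D|\ge2$, and let $x\in D$. Then $x$ has a neighbour $d\in D$ with the following property. If $Y$ is a $(k-1)$-vertex path anticomplete to $D$, then every extension of $Y$ that is adjacent to neither $x$ nor $d$ is anticomplete to $D$.*

*Proof.* Let $A$ be a maximal proper module of $D$ containing $x$. One exists because $\{x\}$ is a proper module. Choose $d\in D\setminus A$ with a neighbour in $A$. Then $d$ is complete to $A$, and in particular $d\sim x$.

We claim that no proper module $A'$ of $D$ contains both $x$ and $d$. Otherwise $A\cup A'$ is a module, being a union of intersecting modules. It strictly contains $A$, so it equals $D$. Every vertex of $D\setminus A'$ then lies in $A$, is adjacent to $d$, and is therefore complete to $A'$. This contradicts that $D$ is anticonnected.

Now let $y$ be an extension of $Y$ adjacent to neither $x$ nor $d$. Let $K$ be the component of $M(Y,y)$ containing $x$ and $d$. By Lemma 2.2(b), $K\cap D$ is a module of $D$. The claim gives $D\subseteq K$, so $y$ is anticomplete to $D$. ∎

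### The robber's trail

Chasing the robber in single file goes back to [10]. We need to record the adjacencies it forces.

**Lemma 3.5.** *Let $x_1\dots x_{k+2}$ be a path. Suppose that the cops can move to $x_2,\dots,x_{k+1}$ from some safe position with the robber at $x_{k+2}$.*

*(a) The sequence extends to an infinite sequence such that, for all $i\ge1$, the sequence $x_i\dots x_{i+k+1}$ is a path, $x_i\sim x_{i+k+2}$, and $(x_{i+1},\dots,x_{i+k};\,x_{i+k+2})$ is safe.*

*(b) The component of $M(x_4,\dots,x_{k+2})$ containing $x_1$ and $x_2$ is undominated and anticonnected.*

*Proof.* Move the cops to $x_2,\dots,x_{k+1}$, and let $x_{k+3}$ be the reply. Then $x_2\dots x_{k+3}$ is a path. We have $x_{k+3}\ne x_1$, since $x_1\sim x_2$. Hence $x_{k+3}\sim x_1$, as otherwise $x_1\dots x_{k+3}$ is forbidden. The hypothesis now holds for $x_2\dots x_{k+3}$, and (a) follows by induction.

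By (a), the position $(x_3,\dots,x_{k+2};\,x_{k+4})$ is safe and $x_{k+4}\sim x_2$. So (b) follows from Lemma 3.3 with $X=x_{k+2}\dots x_4$, $z=x_3$ and $u=x_{k+4}$. ∎

**Lemma 3.6.** *There is a sequence $(r_i)_{i\ge-k}$ such that, for every $i\ge-k$:*

- **(T1)** *$r_i\dots r_{i+k+1}$ is a path;*
- **(T2)** *$r_i\sim r_{i+k+2}$;*
- **(T3)** *$(r_i,\dots,r_{i+k-1};\,r_{i+k+1})$ is safe.*

*Proof.* We use the Gyárfás path argument [9], as in [12]. For $1\le i\le k$ we construct a path $x_1\dots x_{i+1}$ and a haven $B_i$ for $\{x_1,\dots,x_i\}$ in which $x_{i+1}$ has a neighbour.

Choose any vertex $x_1$ and any haven $B_1$ for $\{x_1\}$. Since $G$ is connected, some neighbour $x_2$ of $x_1$ has a neighbour in $B_1$.

For $i<k$, Lemma 2.1 gives a haven $B_{i+1}\subseteq B_i$ for $\{x_1,\dots,x_{i+1}\}$. It is a proper subset of the connected set $B_i$, so some $x_{i+2}\in B_i\setminus B_{i+1}$ has a neighbour in $B_{i+1}$. Necessarily $x_{i+2}\sim x_{i+1}$, so $x_1\dots x_{i+2}$ is a path.

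Finally, choose $x_{k+2}\in B_k$ such that $(x_1,\dots,x_k;\,x_{k+2})$ is safe. By Lemma 2.2(a), $x_{k+1}\sim x_{k+2}$. Apply Lemma 3.5(a) and shift the indices so that $x_1$ becomes $r_{-k}$. ∎

Fix such a sequence for the next two sections.

## 4. Proof of Theorem 1 for $k\ge4$

We will construct a live path that contradicts Lemma 3.1. Put
$$X=r_1\dots r_{k-1},\qquad p=r_{-2},\qquad s=r_0,\qquad w=r_{k+1},\qquad u=r_{k+2}.$$
By (T1), we have $p,w\in M(s,X)$ and $u\in M(X,r_k)$. By (T2), we have $p\sim r_k$ and $s\sim u$. It follows that $p\sim u$, as otherwise $p\,r_kr_{k-1}\dots r_1\,s\,u$ is forbidden. Therefore
$$wusX\quad\text{and}\quad pusX\quad\text{are paths on $k+2$ vertices.}\tag{1}$$

### Step 1. A path along which the cops can slide

**Claim.** *There is a path $Q$, of the form $Xza$ or $Xzba$, such that:*

- *$Q$ is anticomplete to $u$, and $a\sim w$;*
- *either $z=r_k$, or $(u,s,r_1,\dots,r_{k-2};\,z)$ is safe.*

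*Proof.* The position $(s,X;w)$ is safe by (T3). Move the cop on $s$ to $u$, and let $a$ be the reply. Then $uwa$ is a path in $M(X)$.

Next keep that cop on $u$, and move the cops on $X$ back one step to $s,r_1,\dots,r_{k-2}$. Let $v$ be the reply. If $v\sim r_{k-1}$, then $v\ne a$, and the claim holds with $z=v$ and $Q=Xza$.

Otherwise $v\in M(X)$. We show that $M(X)$ then contains a four-vertex path beginning with $uw$.

- If $v\not\sim w$, then $uwav$ is such a path.
- If $v\sim w$, move the cops on $u$ and $s$ to $w$ and $u$ respectively, and let $v'$ be the reply. Then $uwvv'$ is a path. Also $v'\not\sim r_{k-1}$, as otherwise $Xv'vwu$ is forbidden. So this path lies in $M(X)$.

Rename the four-vertex path $uwab$, and put $z=r_k$. Then $z$ is adjacent to $a$ or $b$, as otherwise $Xzwab$ is forbidden. Take $Q=Xza$ if $z\sim a$, and $Q=Xzba$ otherwise. ∎

In both alternatives of the claim, $z\in M(u,s)$. Appending $z$ to either path in (1) cannot give a forbidden path, so
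$$z\sim w\quad\text{and}\quad z\sim p.\tag{2}$$

### Step 2. Sliding the cops

Write $Xz=x_1\dots x_k$, so that $x_i=r_i$ for $i<k$. Let $K$ be the component of $M(X,z)$ containing $u$. Both $s$ and $w$ are extensions of $Xz$ adjacent to $u$. By Lemma 2.2(a), both are complete to $K$.

The position $(X,r_k;u)$ is safe by (T3). Applying Lemma 3.2 to $Q$ gives a safe position $(S;u')$ with $u'\in K$, where
$$S=(x_2,\dots,x_k,a)\qquad\text{or}\qquad S=(x_3,\dots,x_k,b,a).$$
In particular,
$$u'\sim s\quad\text{and}\quad u'\sim w.\tag{3}$$

### Step 3. An undominated set

The sequence $x_1\dots x_kwu'$ is a path. Since $a\sim w$, the cops can move from either form of $S$ to $x_2,\dots,x_k,w$. So Lemma 3.5(b) applies to this path. Define the $(k-1)$-vertex path
$$Y=x_4\dots x_k\,w\,u',$$
and let $D$ be the component of $M(Y)$ containing $r_1$ and $r_2$. Then $D$ is undominated and anticonnected. Let $d$ be the neighbour of $r_1$ in $D$ given by Lemma 3.4.

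### Step 4. Extending $Y$ backwards

We now return to an earlier safe position, in which the robber is at $x_4$. The table gives such a position in each case. Two cops are on $r_1$ and $r_2$, and the listed moves take the other $k-2$ cops to the vertices of $Y$ other than $x_4$.

| Case | Safe position | Moves |
|---|---|---|
| $k\ge5$ | $(r_{3-k},\dots,r_2;\,r_4)$ | $r_i\to r_{i+k+2}$ for $3-k\le i\le-3$; $\ p\to z$; $\ r_{-1}\to w$; $\ s\to u'$ |
| $k=4$, $z=r_4$ | $(r_{-1},s,r_1,r_2;\,r_4)$ | $r_{-1}\to w$; $\ s\to u'$ |
| $k=4$, $z\ne r_4$ | $(u,s,r_1,r_2;\,z)$ | $u\to w$; $\ s\to u'$ |

The first two positions are safe by (T3), and the third by Step 1. The moves are legal by (T2) and (1)–(3). When $k=5$, the range of $i$ in the first row is empty.

Make these moves, and simultaneously move the cops on $r_1$ and $r_2$ to $d$ and $r_1$ respectively. Let $y$ be the reply. The robber cannot stay at $x_4$, because the next vertex of $Y$ holds a cop. Hence $yY$ is a path, and $y$ is adjacent to neither $r_1$ nor $d$. By Lemma 3.4, the $k$-vertex path
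$$yY=y\,x_4\dots x_k\,w\,u'$$
is anticomplete to $D$.

### Step 5. The path $yY$ is live

Return to the safe position $(S;u')$. In both forms of $S$ there are cops on $x_3,\dots,x_k$ and on $a$. Make the moves
$$x_4\to y,\qquad x_3\to x_4,\qquad a\to w,$$
and leave the other cops in place. The cops now occupy $y,x_4,\dots,x_k,w$, while the robber is at $u'$.

Thus $yY$ is live and anticomplete to the connected undominated set $D$. This contradicts Lemma 3.1. ∎

## 5. Proof of Theorem 1 for $k=3$

Forbidden paths now have six vertices. The position $(r_1,r_2,r_3;r_5)$ is safe. By Lemma 3.5(b), the component $D$ of $M(r_4,r_5)$ containing $r_1$ and $r_2$ is undominated and anticonnected.

Let $d$ be the neighbour of $r_1$ in $D$ given by Lemma 3.4. In this section, $X$ denotes the two-vertex path $r_1d$. Let $C$ be the component of $M(D)$ containing $r_4$ and $r_5$. Then $C\subseteq M(X)$, and:

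- **(F1)** $C$ is a module of $M(X)$.
- **(F2)** No three-vertex path in $C$ is live.

Indeed, a vertex of $M(X)\setminus C$ with a neighbour and a non-neighbour in $C$ would extend some edge of $C$. By Lemma 3.4 it would be anticomplete to $D$, and hence would lie in $C$. This proves (F1), and (F2) follows from Lemma 3.1.

By (F1), if the robber is in $C$ and the cops move so as to occupy $X$ and a vertex of $C$, then the reply lies in $C$.

Call $z$ a *root* if $Xz$ is a path. Call a path $bmr$ in $C$ a *pursuit* if $(X,b;r)$ is safe and some root is adjacent to $b$ or $m$.

**Claim 1.** *There is a pursuit.*

*Proof.* The vertex $r_3$ extends $r_4r_5$, has the neighbour $r_2\in D$, and is not adjacent to $r_1$. By the choice of $d$, we have $r_3\sim d$. So $r_3$ is a root adjacent to $r_4$.

From $(r_1,r_2,r_3;r_5)$, move the three cops to $d,r_1,r_4$ respectively. If $r$ is the reply, then $r_4r_5r$ is a pursuit. ∎

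**Claim 2.** *For every pursuit $bmr$, some root is adjacent to $m$ and $r$ but not to $b$.*

*Proof.* Let $z$ be a root adjacent to $b$ or $m$. From $(r_1,d,b;r)$, move the cop on $d$ to $z$. Let $v$ be the reply, so that $(r_1,z,b;v)$ is safe.

Suppose first that $v\sim d$. Then $v$ is a root adjacent to $r$ and not to $b$. It is also adjacent to $m$, as otherwise $Xvrmb$ is forbidden. So $v$ is the required root.

Otherwise $v\in M(X)$, and $v\in C$ by (F1). We show that this contradicts (F2).

- If $v\sim m$, then $bmv$ is a path. The cops on $z$ and $b$ can move to $b$ and $m$ in some order, so this path is live.
- If $v\not\sim m$, then $bmrv$ is a path. We must have $z\sim r$: otherwise $Xzmrv$ is forbidden when $z\sim m$, and $Xzbmr$ is forbidden when $z\not\sim m$. The moves $b\to m$ and $z\to r$ now show that $mrv$ is live. ∎

Take a pursuit $bmr$, and let $z_1$ be a root given by Claim 2. From $(X,b;r)$, move the cop on $b$ to $m$. The reply lies in $C$. Then move this cop to $z_1$, and let $u$ be the reply. If $u\notin C$, then $u$ is complete to $C$ by (F1), and $Xz_1rub$ is forbidden. Hence
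$$(X,z_1;u)\ \text{ is safe, and }\ u\in C.\tag{4}$$

Take a shortest path in $C$ from a neighbour of $z_1$ to $u$. Appending it to $Xz_1$ gives a path, so it has exactly two vertices. Thus some $w\in C$ is adjacent to both $z_1$ and $u$.

From (4), move the cop on $z_1$ to $w$, and let $w'$ be the reply. Then $wuw'$ is a path in $C$. We have $z_1\sim w'$, as otherwise $Xz_1wuw'$ is forbidden. Next move the cop on $w$ to $u$, and let $a$ be the reply. Then $uw'a$ is a pursuit. By Claim 2, some root $z_2$ is adjacent to $w'$ and $a$ but not to $u$.

Now $Xz_2a$ is a path anticomplete to $u$. Applying Lemma 3.2 to (4) gives a safe position $(d,z_2,a;u')$, where $u'$ lies in the component of $M(X,z_2)$ containing $u$. The vertex $w'$ extends $Xz_2$ and is adjacent to $u$, so $w'\sim u'$ by Lemma 2.2(a).

Therefore $aw'u'$ is a path, and it lies in $C$ by (F1). Moving the cop on $z_2$ to $w'$ shows that it is live, contradicting (F2). ∎

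Together with Section 4 and the case $t=5$ from [2], this proves Theorem 1.

## 6. The lower bound

Clow and Zaguia [5] partition the vertices into cliques and add random edges between the cliques. An induced path can use two vertices of each clique, which accounts for their factor of two. We superimpose many independent random partitions. Any set with substantially more vertices than there are parts must then span many edges.

*Proof of Theorem 2.* Put
$$\ell=\ln t,\qquad h=\left\lceil\frac{2t\ln\ell}{\ell}\right\rceil,\qquad q=t-h,\qquad k=\left\lfloor q\left(1-\frac1\ell\right)\right\rfloor .$$
For sufficiently large $t$, we have $\ell>8$, $q\ge t/2$, $k\ge t-3t\ln\ell/\ell$, and
$$\binom th q^{-h}\ \le\ \left(\frac{2e}{h}\right)^{h}\ \le\ t^{-2h/3}\ \le\ \ell^{-4t/3}.\tag{5}$$

Fix such a $t$. Let $m$ be an integer tending to infinity, and put $n=\lceil(2\ell)^m\rceil$. Give each of $n$ vertices a uniformly random word in $\{1,\dots,q\}^m$, and toss a fair coin for each pair of vertices. All these choices are independent. Two vertices are adjacent in $G$ if their words agree in at least one coordinate or their coin shows heads.

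We show that each of the following three properties holds with probability tending to one.

**(i) Every $t$ vertices span more than $t$ edges.**

Fix a $t$-set $T$ and a graph $F$ on $T$ with at most $t$ edges. If $G[T]=F$, then in each coordinate, every two vertices of $T$ with the same letter are adjacent in $F$. There are only $q$ letters, so spanning trees of the letter classes have at least $t-q=h$ edges in total. Thus, for each coordinate, $F$ contains an $h$-edge forest in which the two ends of every edge have the same letter.

For a fixed forest and coordinate, this has probability exactly $q^{-h}$. There are at most $\binom th$ such forests, and the coordinates are independent. By (5),
$$\Pr\bigl(G[T]=F\bigr)\le \ell^{-4tm/3}.$$
Summing over $T$ and $F$, property (i) fails with probability at most
$$n^t\,2^{t^2}\,\ell^{-4tm/3}\ \le\ 2^{t^2+t}\bigl(2\ell^{-1/3}\bigr)^{tm}.$$
This tends to zero because $\ell>8$.

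**(ii) For every $k$-set $S$ and every vertex $r\notin S$, some neighbour of $r$ lies in $M(S)$.**

Fix $S$ and $r$, and condition on their words. Any other vertex $v$ is suitable if:

- in each coordinate, its letter differs from all the letters of $S$;
- its $k$ coins to $S$ show tails, and its coin to $r$ shows heads.

These events are independent for different $v$. Each has probability at least
$$2^{-k-1}(1-k/q)^m\ \ge\ 2^{-k-1}\ell^{-m}.$$
For large $m$ there are at least $n/2$ choices of $v$. So property (ii) fails with probability at most
$$n^{k+1}\exp\bigl(-n\,2^{-k-2}\ell^{-m}\bigr)\ \le\ n^{k+1}\exp\bigl(-2^{m-k-2}\bigr).$$
This tends to zero because $k$ is fixed and $\ln n=O(m)$.

**(iii) Every two vertices have a common neighbour.**

Using the coins alone, this fails with probability at most $n^2(3/4)^{n-2}$, which tends to zero.

Choose $G$ with all three properties. Property (ii) also holds for sets of fewer than $k$ vertices, by enlarging them. Against $k$ cops, it lets the robber start outside their closed neighbourhood and move outside it again after each of their moves. Hence $c(G)>k$. Finally, $G$ is not complete, so it has diameter two by (iii). ∎

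*Proof of Corollary 3.* A linear forest $H$ on $t$ vertices has fewer than $t$ edges. So the graph in Theorem 2 is $H$-free, which gives the lower bound. The upper bound for $P_t$ is Theorem 1.

For general $H$, we show that $f(H)\le t-1$ by induction on the number of components. For paths this follows from the bound $t-2$ of [10], the cases $t\le2$ being trivial (we set $f(P_1)=0$).

Otherwise, write $H$ as the disjoint union of $P_a$ and a linear forest $H'$, and let $G$ be connected and $H$-free. If $G$ is $P_a$-free, then $a-1$ cops suffice. If not, station $a$ cops on an induced copy $P$ of $P_a$. The robber is then confined to a component of $M(P)$, which is $H'$-free. By induction, $t-a-1$ further cops can walk to that component and capture him there. ∎
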